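\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\newcommand{\Dt}{\widetilde D^{\sphericalangle}}
\newcommand{\sla}{\slashed{\alpha}}
\newcommand{\sle}{\slashed{e}}
\newcommand{\slp}{\slashed{\varepsilon}}
\newcommand{\slw}{\slashed{w}}
\newcommand{\slv}{\slashed{v}}
\newcommand{\LA}{\langle\!\langle}
\newcommand{\RA}{\rangle\!\rangle}

\begin{document}

\title{Next-to-leading order correction to the $\cos\phi_R$ double spin asymmetry of dihadron production in SIDIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At leading order, the $\cos\phi_R$ double spin asymmetry of $\pi^+\pi^-$ pairs in semi-inclusive deep inelastic scattering comes from the coupling $g_1\Dt$ of the helicity distribution to a twist-3 dihadron fragmentation function. We calculate the complete order-$\alpha_s$ correction to this coupling, with full color dependence and without a fragmentation model, for the cross section integrated over the transverse momentum and the polar angle of the pair. The unpolarized $\cos\phi_R$ modulation is obtained at the same time. Only valence distributions and three-parton fragmentation functions contribute. All infrared poles cancel or factorize, and the $\overline{\rm MS}$ coefficient functions are given in closed form. Near the partonic threshold the soft-gluon logarithms cancel in the asymmetry, and the remaining relative correction to its coefficient is at least $31\alpha_s/(12\pi)$.
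\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{I}

A hadron pair detected in semi-inclusive deep inelastic scattering (SIDIS) carries a transverse direction of its own, given by its relative momentum. Asymmetries in the corresponding azimuth $\phi_R$ survive the integration over the total transverse momentum, so they can be treated in collinear factorization. They are described by dihadron fragmentation functions (DiFFs), which were introduced in Ref.~\cite{Konishi} and classified at leading twist in Ref.~\cite{Bianconi}. The evolution of the twist-2 DiFFs at fixed pair mass was given in Ref.~\cite{Ceccopieri}. Reference~\cite{BR} derived the tree-level cross section at twist three, including a $\cos\phi_R$ modulation for a longitudinally polarized beam and target.

The COMPASS Collaboration has presented data on this asymmetry \cite{Sirtl}. Since the distribution $e_L(x)$ vanishes, its only source at leading order (LO) is the product of $g_1$ and the quark-gluon-quark DiFF $\Dt$. Luo, Sun, Li, Xie and Tichouk \cite{Luo} estimated $\Dt$ in a spectator model and inserted it in the LO formula. They had to neglect the dependence on the scale, and described the outcome as a rough estimate. At COMPASS energies $\alpha_s$ is not small, and a quantitative analysis needs the next-to-leading order (NLO).

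Few NLO results exist for twist-3 fragmentation. Evolution equations for single hadrons were studied in Refs.~\cite{Belitsky,MaZhang}. Gamberg {\it et al.} \cite{Gamberg} calculated the chiral-even contribution to $e^+e^-\to\Lambda^\uparrow X$ at NLO. The work closest to ours is that of Scantamburlo and Schlegel \cite{SS}, who obtained the NLO corrections to the chiral-odd fragmentation terms in SIDIS off a transversely polarized nucleon. The one-loop coefficient of the quark-gluon part of the electromagnetic current is known from transverse-momentum-dependent factorization \cite{VMS,RV}. To our knowledge, the NLO coefficient functions for chiral-even twist-3 fragmentation in SIDIS, which the $\cos\phi_R$ asymmetry requires, have not been calculated.

In this paper we calculate them for the observable of Ref.~\cite{Luo}. We use light-front variables \cite{KS} and an expansion in independent fields \cite{EFP}, with the gauge vector along the target momentum. With this choice the two-parton correlators drop out and the real-emission amplitudes are short. The virtual correction is taken from Refs.~\cite{VMS,RV}, and the real corrections are derived here. We treat the whole chiral-even contribution. A chiral-odd term, absent at LO, may arise at order $\alpha_s$ from absorptive parts that couple twist-3 nucleon correlators to $H_1^\sphericalangle$. It involves independent nonperturbative functions and is not calculated here.

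Section~\ref{II} defines the structure functions and the correlators. Section~\ref{III} contains the one-loop calculation. The coefficient functions and their consequences are given in Sec.~\ref{IV}, and Sec.~\ref{V} is a summary.

\section{The $\cos\phi_R$ asymmetry of dihadron production in SIDIS}
\label{II}

We consider
\begin{equation}
\mu(\ell)+N(P)\to\mu(\ell')+\pi^+(P_1)+\pi^-(P_2)+X ,
\end{equation}
with lepton helicity $\lambda$ and target polarization $S_L$. We set $q=\ell-\ell'$, $Q^2=-q^2$, $P_h=P_1+P_2$, $M_h^2=P_h^2$, and
\begin{equation}
x_B=\frac{Q^2}{2P\cdot q},\quad y=\frac{P\cdot q}{P\cdot\ell},\quad z_i=\frac{P\cdot P_i}{P\cdot q},\quad z_h=z_1+z_2,\quad
R_T=\frac{z_2P_{1\perp}-z_1P_{2\perp}}{z_h}.
\end{equation}
Here $\perp$ is transverse to $P$ and $q$, and $\phi_R$ is the azimuth of $R_T$ from the lepton plane. The polar angle of the pair in its rest frame is $\theta$. We take $M_h\ll Q$, neglect quark and target masses, and assume isospin symmetry. For a momentum fraction we write $\bar x=1-x$.

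After integration over $P_{h\perp}$ the cross section is proportional to
\begin{equation}
\Big(1-y+\frac{y^2}{2}\Big)F_T+(1-y)F_L+\lambda S_L\,y\Big(1-\frac y2\Big)F_{LL}
+\sqrt{1-y}\,\cos\phi_R\Big[(2-y)F_{UU}^{\cos\phi_R}+\lambda S_L\,y\,F_{LL}^{\cos\phi_R}\Big]+\dots
\label{xsec}
\end{equation}
The asymmetry is $A_{LL}^{\cos\phi_R}=F_{LL}^{\cos\phi_R}/[F_T+(1-y)F_L/(1-y+y^2/2)]$. At LO \cite{BR},
\begin{equation}
F_T=x_B\sum_{q,\bar q}e_q^2f_1^qD_1^q,\qquad
F_{LL}^{\cos\phi_R}=-\frac{2|R_T|}{Q}\,x_B\sum_{q,\bar q}e_q^2\,g_1^q\,\frac{\widetilde D^{\sphericalangle q}}{z_h},
\label{LO}
\end{equation}
and $F_{UU}^{\cos\phi_R}$ follows by $g_1\to f_1$. In Refs.~\cite{BR,Luo} the factor 2 is kept in the function of $y$. At NLO, $F_T$ and $F_L$ are given by the usual SIDIS coefficient functions \cite{AEMP,dFSV} convoluted with the DiFF $D_1$.

We work in $d=4-2\epsilon$ dimensions and in the gauge $P\cdot A=0$. The independent fields are the good quark component $\xi$ and the transverse gluon field $A^i$. The transverse Dirac matrices obey $\{\sigma^i,\sigma^j\}=2\delta^{ij}$, and $\slashed a=\sigma^ia^i$. A momentum $k$ is labelled by its fraction $z_k=P\cdot k/P\cdot q$ and its velocity $v_k=k_\perp/z_k$.

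A $\cos\phi_R$ term needs a fragmentation correlator with one transverse index. At twist two the only such function is the chiral-odd $H_1^\sphericalangle$. In the chiral-even sector the factor $1/Q$ must therefore come from fragmentation, through either a transverse derivative or an additional field.

The derivative terms vanish at every order in $\alpha_s$. The Lorentz transformations that fix $P$ include those that shift all velocities by a common vector, and these leave $z_i$, $M_h$ and $R_T$ unchanged. A two-parton correlator ${\cal C}$ thus depends on the velocities $v$ of the parton and $v_h$ of the pair only through $v-v_h$. The hard factor $H$ depends on $v$ alone, since the parton virtuality enters at order $1/Q^2$. The integral over $P_{h\perp}$ then gives
\begin{equation}
\int dv_h\int dv\,H(v)\,{\cal C}(v-v_h)=\int dv\,H(v)\int dv'\,{\cal C}(v'),
\end{equation}
which contains only collinear twist-2 functions. A related simplification was noted for the virtual graphs in Ref.~\cite{SS}.

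To define the three-parton correlators, let $n\propto P$ with $n\cdot P_h=1$, and put
\begin{equation}
\LA Y|Z\RA={\cal N}z^{d-3}\sum_X\int\frac{d\tau}{2\pi}e^{i\tau/z}\,
\langle0|Z(\tau n)|P_1P_2X\rangle\langle P_1P_2X|Y(0)|0\rangle .
\end{equation}
Spin and color indices are contracted as in the product $YZ$. The constant ${\cal N}$ is fixed by $D_1=\LA\xi^\dagger|\xi\RA$. For each flavor we define
\begin{align}
R_T^j{\cal F}_1&=-{\rm Re}\,\LA(\xi^\dagger gA^i)_\beta\,\sigma^i\sigma^j|\xi\RA, &
R_T^j{\cal K}_1&=-{\rm Re}\,\LA(\xi^\dagger T^B\sigma^i\sigma^j\xi)_\beta|gA^{iB}\RA,\nonumber\\
R_T^j{\cal F}_2&=-{\rm Re}\,\LA(\xi^\dagger gA^i)_\beta\,\sigma^j\sigma^i|\xi\RA, &
R_T^j{\cal K}_2&=-{\rm Re}\,\LA(\xi^\dagger T^B\sigma^j\sigma^i\xi)_\beta|gA^{iB}\RA .
\label{defs}
\end{align}
The subscript selects the component in which the gluon (in ${\cal F}_i$) or the antiquark (in ${\cal K}_i$) carries the fraction $\beta$ of the momentum of the parton pair. Its integral over $0<\beta<1$ is the local product. The quark and the gluon have opposite helicities in ${\cal F}_1$ and equal helicities in ${\cal F}_2$. Our $\overline{\rm MS}$ scheme is minimal subtraction of the operators (\ref{defs}), which contain no $\gamma_5$.

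These functions become manifestly gauge invariant when $A^i$ is expressed through the field strength. Field-strength correlators vanish at $\beta=0,1$, and their first derivative vanishes at zero gluon momentum \cite{MM,Kanazawa,Gamberg}. Hence ${\cal F}_i$ and ${\cal K}_i$ vanish at both ends. We assume that they do so as a positive power, which makes all $\beta$ integrals below converge.

As in Ref.~\cite{Luo}, we keep the part of the cross section that is even in $\cos\theta$. This is the part that survives the $\theta$ integration, and it includes $\Dt_{ot}$. Its $\cos\phi_R$ term is odd under $\pi^+\leftrightarrow\pi^-$. Charge conjugation and the isospin rotation $u\leftrightarrow d$ both exchange the pions, so
\begin{equation}
{\cal F}_i^{\bar q}=-{\cal F}_i^q,\qquad {\cal K}_2(z,\beta)=-{\cal K}_1(z,\bar\beta),\qquad
{\cal F}_i^d=-{\cal F}_i^u,\qquad{\cal K}_i^d=-{\cal K}_i^u .
\label{sym}
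\end{equation}
The correlators of other flavors, and those of three gluons, vanish. Charge conjugation also removes the gluon distributions of the target and leaves only the valence combinations $f_1^q-f_1^{\bar q}$ and $g_1^q-g_1^{\bar q}$.

\section{The one-loop calculation}
\label{III}

Let $p\propto P$ be the momentum of the incoming quark, and define
\begin{equation}
S=2p\cdot q,\qquad x=Q^2/S,\qquad \hat s=(p+q)^2=\bar xS,\qquad m=2Q/S .
\end{equation}
A line has light-front energy $E_k=z_kv_k^2+k^2/z_k$. The photon has fraction 1, velocity 0 and energy $-Q^2$. The incoming quark brings only the energy $S$. Its spinor $\chi$ has no good component, so it acts as a source. With $A^\mu=A_\perp^\mu+A_0\,p^\mu/S$, the quark Hamiltonian is
\begin{equation}
\xi^\dagger\Big[(\slashed k_\perp-g\slashed A)\frac1{z_k}(\slashed k_\perp-g\slashed A)+gA_0\Big]\xi-g\big(\xi^\dagger\slashed A\chi+{\rm h.c.}\big),
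\end{equation}
and the photon couples in the same way. Without couplings and color matrices, the rules are as follows.
\begin{itemize}
\item A quark propagator is $1/(E_k-z_kv_k^2)$, and a transverse gluon propagator is $\delta^{ij}/k^2$.
\item A boson of polarization $(e_0,e)$ that changes the quark velocity from $v$ to $v'$ gives $e_0-\slv'\sle-\sle\slv$. At the source it gives $-\sle$.
\item Two bosons have the contact vertex $\sle_2\sle_1/z_k$, where $z_k$ is the quark fraction between them.
\item A gluon of velocity $v_g$ has $e_0=2e\cdot v_g$. The photon has $(\varepsilon_0,\varepsilon)=(2Q,0)$ if it is longitudinal (L), and $\varepsilon_0=0$ if it is transverse (T).
\end{itemize}

The two partons of a correlator in Eq.~(\ref{defs}) have equal velocities. Graphs in which they come from one propagating line belong to the two-parton correlator and are omitted. If the two partons are given a relative transverse momentum $\kappa$, those graphs are odd in $\kappa$. The amplitudes below are therefore the $\kappa^0$ terms of on-shell amplitudes, and they are gauge invariant.

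We denote by $\alpha$ the polarization vector of the gluon that enters the correlator, and set
\begin{equation}
O_1=\sla\slp,\qquad O_2=\slp\sla .
\end{equation}
These structures multiply the correlators with index 1 and 2. At LO the amplitude for one quark is $-\slp$, and the amplitude for a collinear quark and gluon is $-m\sla$, with a longitudinal photon. Their interference is $(2/Q)O_1$.

In four dimensions we write $e_\pm=e^1\pm ie^2$. On a source with $\sigma^3=+1$, a string $\slashed a\slashed b\slashed c$ becomes $a_+b_-c_+$, and the other helicity follows by reflection. For quark helicity $\lambda_q$ the lepton current is proportional to
\begin{equation}
\varepsilon_0=4Q\sqrt{1-y},\qquad\varepsilon_\pm=2-y\pm\lambda\lambda_q\,y .
\label{lepton}
\end{equation}
The LO interference then reproduces Eqs.~(\ref{xsec}) and (\ref{LO}), with
\begin{equation}
\Dt(z)=z\int_0^1d\beta\,{\cal F}_1(z,\beta).
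\end{equation}
Equation~(\ref{lepton}) also shows that an L--T interference term containing $\varepsilon_+$ or its conjugate enters $F_{UU}^{\cos\phi_R}$ and $F_{LL}^{\cos\phi_R}$ with the same sign. A term containing $\varepsilon_-$ or its conjugate enters with opposite signs. We mark the latter by a factor $\eta$, equal to $+1$ for $UU$ and $-1$ for $LL$.

We now turn to real emission. The two fragmenting partons have fractions $a,b$ and velocity $v$. The unobserved parton has fraction $c$ and velocity $u$. We use the notation
\begin{align}
&a=\bar\beta z,\qquad b=\beta z,\qquad c=\bar z,\qquad r=b+c,\qquad t=a+c,\nonumber\\
&\Delta=r-\beta\bar x=\bar\beta\bar z+\beta x,\qquad \Delta'=t-\bar\beta\bar x=\beta\bar z+\bar\beta x .
\label{notation}
\end{align}
With $w=v-u$, momentum conservation gives $v=cw$, $u=-zw$ and $\hat s=zc\,w^2$. The intermediate lines have velocities $v_r=-acw/r$ and $v_t=-bcw/t$. Both $\Delta$ and $\Delta'$ are positive, so no propagator has a pole inside the physical region.

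The amplitude for a fragmenting quark and an unobserved gluon of polarization $e$ is
\begin{equation}
M_2=\frac{(\slw\sle+z\sle\slw)\slp}{\hat s}-\frac{(\varepsilon_0-\slv\slp-\slp\slashed u)\sle}{S}.
\label{M2}
\end{equation}
The amplitude $N_2$ for a fragmenting gluon follows by $z\leftrightarrow c$, $w\to-w$ and $e\to\alpha$.

For the three-parton amplitudes we need the vertices
\begin{align}
\Gamma_r&=\varepsilon_0-\slv\slp-\slp\slv_r, & U&=-\slw\sle-\tfrac at\sle\slw, & Y&=\tfrac ct\slw\sla+c\sla\slw,\nonumber\\
\Gamma_t&=\varepsilon_0-\slv_t\slp-\slp\slv, & U'&=-\tfrac br\slw\sle-\sle\slw, & Y'&=\tfrac cr\slw\sla+\sla\slw .
\end{align}
An off-shell gluon field ${\cal A}$ of fraction $r$ is emitted either after or before the photon is absorbed, with amplitude
\begin{equation}
J[{\cal A}]=-\frac{({\cal A}_0-\slv\slashed{\cal A})\slp}{\hat s}-\frac{r}{S\Delta}\Gamma_r\slashed{\cal A}.
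\end{equation}
The three-gluon vertex, followed by the propagator $1/(bcw^2)$ and its instantaneous part, gives the field
\begin{align}
{\cal A}&=-\frac2{w^2}\Big[\frac{(\alpha\cdot w)e}{b}+\frac{(e\cdot w)\alpha}{c}-\frac{(\alpha\cdot e)w}{r}\Big],\nonumber\\
{\cal A}_0&=2v_r\cdot{\cal A}+\frac{2(c-b)}{r^2}\,\alpha\cdot e
=\frac{4a}{b}\frac{(\alpha\cdot w)(e\cdot w)}{w^2}+\frac{2(c-z)}r\,\alpha\cdot e .
\label{calA}
\end{align}
For a quark-antiquark pair with fractions $c$ and $b$, the corresponding field is a matrix on the second quark line:
\begin{equation}
{\cal B}^k=\frac{b\,\slw\sigma^k-c\,\sigma^k\slw}{r\,bc\,w^2},\qquad
{\cal B}_0=2v_r\cdot{\cal B}+\frac4{r^2}=\frac{2(1+b-c)}{br}.
\end{equation}

There are four classes of graphs. Classes I and II are the two color orderings of $\gamma^*q\to(qg)\,g$. In class I the fragmenting gluon is adjacent to the outgoing quark. The amplitudes are
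\begin{align}
M_{\rm I}&=J[{\cal A}]-\frac{\sla\sle\slp}{z\hat s}
-\frac1S\Big[\frac{\sla\slp}{z}-\frac{\slp\sla}{r}+\frac{r\,\Gamma_rY'}{S\Delta}\Big]\sle,
\label{MI}\\
M_{\rm II}&=-J[{\cal A}]-\frac1{\hat s}\Big[\frac{t\,UY}{ac\,w^2}+\frac{\sle\sla}{t}\Big]\slp
-\frac1S\Big[\frac{t\,U\Gamma_t}{ac\,w^2}+\frac{\sle\slp}{t}-\frac{\slp\sle}{r}+\frac{r\,\Gamma_rU'}{S\Delta}\Big]\sla .
\label{MII}
\end{align}
They interfere with $M_2$, with color factors $C_F$ and $C_N\equiv C_F-C_A/2$.

Classes III and IV have a fragmenting quark-antiquark pair and interfere with $N_2$. In class III the source line ends on the fragmenting quark, and the photon couples to either line. In class IV the source line ends on the unobserved quark, and the photon couples to the pair, of flavor $f$. Writing the source line first and summing over $e$, we have
\begin{align}
M_{\rm III}&=J[{\cal B}]+\frac{\sle}{aS}\otimes\Big[-\frac{(t\,\slw\sle+c\,\sle\slw)\Gamma_t}{S\Delta'}+\frac{\sle\slp}{t}-\frac{\slp\sle}{z}\Big],
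\label{MIII}\\
M_{\rm IV}&=\frac{\sle}{cS}\otimes\Big[-\frac{t\,U\Gamma_t}{S\Delta'}+\frac{\sle\slp}{t}-\frac{\slp\sle}{r}+\frac{r\,\Gamma_rU'}{S\Delta}\Big].
\label{MIV}
\end{align}
Class III has the factor $-C_Ne_q^2$, including the Fermi sign. Class IV has the factor $T_Fe_qe_f$, with $T_F=1/2$. In the remaining graphs the photon couples to the source line and a gluon creates the pair. They multiply $\sum_f{\cal K}_i^f$, which is zero by Eq.~(\ref{sym}).

For each class $X$ we define $W_i^X(x,z,\beta)$ by
\begin{equation}
W_1^XO_1+W_2^XO_2=\frac{Qz\hat s}{4}\,\big\langle M_X^L\,M_2^{T\dagger}+M_X^T\,M_2^{L\dagger}\big\rangle ,
\label{Wdef}
\end{equation}
with the factors $\eta$ inserted as described above. The brackets denote the sum over the unobserved polarization and the average over the direction of $w$. In classes III and IV, $M_2$ is replaced by $cN_2$, where $c$ comes from the spinor of the unobserved quark. The chain $N_2^\dagger$ then stands between the two lines in class III, and closes the source line in class IV. The two-body phase space has $k_\perp^2=z\bar z\hat s$. Relative to the LO interference, the real correction is therefore the color factor times
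\begin{equation}
\frac{\alpha_s}{2\pi}\,S_\epsilon\Big(\frac{x}{\bar xz\bar z}\Big)^{\epsilon}\,\frac{W_i^X}{\bar x},\qquad
S_\epsilon=\frac{(4\pi\mu^2/Q^2)^\epsilon}{\Gamma(1-\epsilon)} .
\label{real}
\end{equation}

We first evaluate the amplitudes in four dimensions, with $w$ along the 1 axis. Equations (\ref{M2}) and (\ref{calA}) become
\begin{align}
&M_2^L=-me_+,\qquad M_2^T=\frac w{\hat s}\big(xz\,\varepsilon_+e_++\varepsilon_+e_-+\bar xc\,\varepsilon_-e_+\big),\nonumber\\
&w{\cal A}_\pm=-\frac r{bc}\alpha_\pm e_\pm-\frac c{br}\alpha_\mp e_\pm-\frac b{cr}\alpha_\pm e_\mp .
\end{align}
Using $bcw^2=\beta\bar xS$ and $tr=ab+c$ in Eqs.~(\ref{MI}) and (\ref{MII}), we find
\begin{align}
M_{\rm I}^L&=\frac mw\Big[\frac r{bc}\alpha_+e_++\frac b{c\Delta}\alpha_+e_-+\Big(\frac1b-\frac1\Delta\Big)\alpha_-e_+\Big],\nonumber\\
M_{\rm I}^T&=-\frac{\beta+r}{bS}\,\varepsilon_-\alpha_+e_+-\frac{xz}{\hat s}\Big(\frac1b-\frac1\Delta\Big)\varepsilon_+\alpha_-e_++\dots,\nonumber\\
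M_{\rm II}^L&=\frac mw\Big[-\frac1b\alpha_+e_++\Big(\frac1a+\frac1\Delta\Big)\alpha_+e_--\frac c{b\Delta}\alpha_-e_+\Big],\nonumber\\
M_{\rm II}^T&=\frac c{bS}\,\varepsilon_-\alpha_+e_++\frac{xz}{\hat s}\,\frac{c}{b\Delta}\,\varepsilon_+\alpha_-e_++\dots
\label{hel1}
\end{align}
The dots stand for terms that drop out of Eq.~(\ref{Wdef}).

In the four-quark amplitudes the source line selects $e_+=0$ and $e_-=2$. When both outgoing quarks have the same helicity, Eqs.~(\ref{MIII}) and (\ref{MIV}) give
\begin{align}
M_{\rm III}^L&=-\frac{2m}{cw}\Big[\frac1\Delta+\frac{t\bar x}{az\Delta'}\Big], &
M_{\rm III}^T&=-\frac{2\varepsilon_+}{\hat s}\Big[\frac1b+\frac{1-\beta\bar x}{\beta\Delta}+\frac{\bar x}{az}\Big(1-\frac{t\bar x}{\Delta'}\Big)\Big]+\dots,\nonumber\\
M_{\rm IV}^L&=\frac{2mw}{S}\,\frac{t-\beta\bar x}{\Delta\Delta'}, &
M_{\rm IV}^T&=-\frac{2\varepsilon_+}{cS}\Big[\frac{t\bar x}{z\Delta'}+\frac{1-\beta\bar x}{\Delta}\Big]+\dots
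\label{hel2}
\end{align}
In class III only this helicity configuration interferes with $N_2$. In class IV the opposite helicity of the pair gives $-M_{\rm IV}|_{\beta\to\bar\beta}$. By Eq.~(\ref{sym}) it doubles the contribution, so we use the factor $2T_F=1$ for this class.

The average in Eq.~(\ref{Wdef}) keeps the products $\alpha_+\varepsilon_-$ and $\alpha_-\varepsilon_+$, which are $O_1$ and $O_2$. The polarization sum is $\sum|e_\pm|^2=2$. With $G=xz+\eta\,\bar x\bar z$ we obtain
\begin{align}
W_1^{\rm I}&=x\Big[\frac{z^2}{\bar z}\Big(x+\frac\beta\Delta\Big)+\frac G\beta+\eta\,\bar x(1+z)\Big], &
W_2^{\rm I}&=xG\Big(\frac1\beta-\frac z\Delta\Big),\nonumber\\
W_1^{\rm II}&=x\Big[\frac1{\bar\beta}+\frac z\Delta-\frac G\beta\Big], &
W_2^{\rm II}&=-\frac{x\bar zG}{\beta\Delta},\nonumber\\
W_1^{\rm III}&=x\Big[\frac z\Delta+\frac{t\bar x}{a\Delta'}\Big], &
W_2^{\rm III}&=x\bar z\Big[\frac1\beta+\frac{z(1-\beta\bar x)}{\beta\Delta}+\frac{\bar x}{a}\Big(1-\frac{t\bar x}{\Delta'}\Big)\Big]+\eta z\bar xW_1^{\rm III},\nonumber\\
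W_1^{\rm IV}&=-x\bar x\,\frac{t-\beta\bar x}{\Delta\Delta'}, &
W_2^{\rm IV}&=x\bar x\Big[\frac{t\bar x}{\Delta'}+\frac{z(1-\beta\bar x)}{\Delta}\Big]+\eta z\bar xW_1^{\rm IV}.
\label{W}
\end{align}

Three checks can be made at this point.
\begin{enumerate}
\item The gauge-dependent poles $1/r$ and $1/t$ of the individual graphs have cancelled in Eqs.~(\ref{hel1}) and (\ref{hel2}).
\item For equal gluon helicities the known maximally helicity violating amplitude \cite{BGK} is proportional to $v_1(\varepsilon_0-v_1\varepsilon_-)/[bc(v_1-v_2)(v_2-u)]$, in complex velocities. Put $v_1=v+\beta\delta$ and $v_2=v-\bar\beta\delta$. The $\delta^0$ term is $r\varepsilon_0/(bcw)-(\beta+r)\varepsilon_-/b$, in agreement with $M_{\rm I}$. Exchanging $v_2$ and $u$ in the denominator reproduces $M_{\rm II}$.
\item For $\beta\to0$, both combinations $C_FW_i^{\rm I}+C_NW_i^{\rm II}$ tend to $C_AxG/(2\beta)$. This is the soft-gluon factor times the function $xz+\bar x\bar z$ of the leading-twist $\cos\phi_h$ modulation \cite{GP} when $\eta=1$.
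\end{enumerate}

The expression (\ref{real}) is singular at $z=1$ and at $x=1$, where we need the terms of order $\epsilon$. All terms of Eq.~(\ref{W}) that contain $\eta$ vanish at $x=1$ and are regular at $z=1$. The difference between $UU$ and $LL$ is thus finite and can be taken in four dimensions. We accordingly compute the singular terms for $UU$, where no $\gamma_5$ appears, and use them for both. This is the usual helicity-conserving $\overline{\rm MS}$ convention for $g_1$ \cite{dFSV}. It also puts the same renormalized correlators in both structure functions.

For $z\to1$ only $W_1^{\rm I}$ is singular. With $\Xi=2e\cdot w-\bar x\slw\sle$, the amplitudes become $M_2^T\to\slp\,\Xi/\hat s$ and $M_{\rm I}^L\to m\sla\,\Xi/(x\hat s)$. Since $\sum_e\Xi\,\Xi^\dagger=2w^2(1+x^2-\epsilon\bar x^2)$, we get
\begin{equation}
\bar z\,W_1^{\rm I}\to1+x^2-\epsilon\bar x^2 .
\label{IS}
\end{equation}
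This is the $d$-dimensional quark splitting function, for every $\beta$.

For $x\to1$ the transverse amplitudes reduce to their explicit $1/\hat s$ terms, and
\begin{equation}
M_{\rm I}^L\to-m\slashed{\cal A},\qquad
M_{\rm I}^L+M_{\rm II}^L\to-\frac{m\,t\,U\sla}{ac\,w^2},\qquad
M_{\rm III}^L\to-m\,\sigma^k\otimes{\cal B}^k .
\label{FSlim}
\end{equation}
Class IV is not singular. The averages follow from
\begin{equation}
\langle w^iw^j\rangle=\frac{w^2\delta^{ij}}{2-2\epsilon},\qquad
\sigma^k\slashed a\sigma^k=2\epsilon\slashed a,\qquad
\sigma^kO_{1,2}\sigma^k=2O_{2,1}-2\epsilon O_{1,2}.
\end{equation}
To order $\epsilon$ these imply
\begin{equation}
\frac{\langle\slw\sle\,O_{1,2}\,\sle\slw\rangle}{w^2}=2O_{1,2}-\frac{\langle\slw\sle\,O_{1,2}\,\slw\sle\rangle}{w^2}
=2(1+\epsilon)O_{1,2}-4\epsilon O_{2,1}.
\end{equation}
We list the first (LT) and second (TL) terms of Eq.~(\ref{Wdef}) at $x=1$, divided by $z$:
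\begin{align}
{\rm I,\ LT}:&\quad\frac{zO_1+\epsilon cO_2}{(1-\epsilon)b}+\frac{1+z}{c}O_1-\frac{O_1-\epsilon cO_2}{(1-\epsilon)r},\nonumber\\
{\rm I,\ TL}:&\quad\epsilon c\Big(\frac1z+\frac1b\Big)O_1+\Big(\frac{1+\epsilon}{\beta}-\frac zr\Big)O_2,\nonumber\\
{\rm I+II,\ LT}:&\quad\Big(\frac{1+z}c+\frac{1+\epsilon c}{a}\Big)O_1-\frac{2\epsilon c}{a}O_2,\nonumber\\
{\rm I+II,\ TL}:&\quad\epsilon\Big(\frac1z-\frac ta\Big)O_1-\frac{\epsilon}{\bar\beta}O_2,\nonumber\\
{\rm III,\ LT}:&\quad\frac1r\Big(1-\frac{\epsilon ac}{b}\Big)O_1-\epsilon\,\frac{b+c^2}{br}O_2,\nonumber\\
{\rm III,\ TL}:&\quad-\frac{2\epsilon c}{b}O_1+\frac cb\Big(\frac{1+b}r+\epsilon\Big)O_2 .
\end{align}
The three terms in the first line come from the three terms of ${\cal A}$. At $\epsilon=0$ these expressions agree with Eq.~(\ref{W}) at $x=1$. Adding LT and TL, the $d$-dimensional functions at $x=1$ are $W_i^X+\epsilon\,\omega_i^X$, with
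\begin{align}
\omega_1^{\rm I}&=\bar z+\frac{\bar z}{\beta r}, &
\omega_1^{\rm II}&=-\frac{\bar z}{\beta r}, &
\omega_1^{\rm III}&=-\frac{\bar z(1+r)}{\beta r},\nonumber\\
\omega_2^{\rm I}&=\frac1\beta+\frac{z\bar z}{r}, &
\omega_2^{\rm II}&=-\frac{1+\bar z}{\bar\beta}-\omega_2^{\rm I}, &
\omega_2^{\rm III}&=-\frac{z^2}{r}.
\label{omega}
\end{align}

It remains to add the virtual correction. Without an unobserved parton only ${\cal F}_1$ contributes. It is multiplied by the product of the one-loop coefficients of the quark and quark-gluon terms in the current. With $L=\ln(Q^2/\mu^2)$, these coefficients are \cite{VMS}
\begin{align}
H_q&=1+\frac{\alpha_s}{4\pi}C_F\Big(-L^2+3L-8+\frac{\pi^2}6\Big),\nonumber\\
H_{qg}&=1+\frac{\alpha_s}{4\pi}\Big[C_F\Big(-L^2+L-3+\frac{\pi^2}6\Big)-C_A\frac{\ln\beta}{\bar\beta}
-C_N\frac{\ln\bar\beta}{\beta}\big(2L+\ln\bar\beta-4\big)\Big].
\end{align}
Their product is the function $\mathbb C_2$ of Ref.~\cite{RV}. The unsubtracted coefficients are proportional to $(Q^2)^{-\epsilon}$, so their poles are fixed by the logarithms. The virtual correction is
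\begin{align}
&\frac{\alpha_s}{2\pi}S_\epsilon\,\delta(\bar x)\delta(\bar z)\Big[-\frac{2C_F}{\epsilon^2}-\frac1\epsilon\Big(2C_F-C_N\frac{\ln\bar\beta}{\beta}\Big)+V(\beta)\Big],\nonumber\\
&V(\beta)=-\frac{11}2C_F-\frac{C_A}2\frac{\ln\beta}{\bar\beta}+C_N\frac{\ln\bar\beta}{\beta}\Big(2-\frac12\ln\bar\beta\Big).
\label{virt}
\end{align}

We expand Eq.~(\ref{real}) with $\bar x^{-1-\epsilon}=-\delta(\bar x)/\epsilon+1/(\bar x)_+-\epsilon(\ln\bar x/\bar x)_++\dots$, and likewise in $\bar z$. By Eq.~(\ref{IS}) the real double pole is $2C_F/\epsilon^2$, and it cancels the one in Eq.~(\ref{virt}). The remaining pole, including all correlators, is
\begin{equation}
-\frac{\alpha_s}{2\pi}\frac{S_\epsilon}{\epsilon}\Big\{\delta(\bar z)\,P_{qq}(x)\,{\cal F}_1+\delta(\bar x)\sum_{i=1,2}\big[P_i^F{\cal F}_i+P_i^K{\cal K}_i\big]\Big\},
\label{poles}
\end{equation}
where $P_{qq}=C_F[(1+x^2)/(\bar x)_++\frac32\delta(\bar x)]$ and
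\begin{align}
P_1^F&=C_F\frac{z(1+z)}{(\bar z)_+}+\frac{C_A}{2}\frac{z\bar z}{\beta r}+\frac{C_N}{\bar\beta}
+\delta(\bar z)\Big(\frac{C_F}2-C_N\frac{\ln\bar\beta}{\beta}\Big), &
P_2^F&=\frac{C_A}2\frac{z\bar z}{\beta r},\nonumber\\
P_1^K&=-C_N\frac zr, & P_2^K&=-C_N\frac{\bar z(1+\beta z)}{\beta r}.
\label{kernels}
\end{align}

The first term of Eq.~(\ref{poles}) is removed by the renormalization of the valence distribution. The second is the counterterm of $\int d\beta\,{\cal F}_1$. Indeed, the limits used for $x\to1$ are the Born vertices times tree-level matrix elements of $\xi^\dagger g\slashed A$ and $\xi^\dagger$, which are the real graphs of the operator in Eq.~(\ref{defs}). The virtual poles are those of the same operators \cite{VMS}. No other divergence is left, so the chiral-even term factorizes at one loop.

\section{Results}
\label{IV}

After $\overline{\rm MS}$ subtraction, the chiral-even part of the structure function at NLO is
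\begin{align}
F_{LL}^{\cos\phi_R}=-\frac{2|R_T|}{Q}\,x_B\sum_q\int_{x_B}^1\frac{dx}{x}\,\big(g_1^q-g_1^{\bar q}\big)\Big(\frac{x_B}{x},\mu\Big)
\int_{z_h}^1\frac{dz}{z}\int_0^1d\beta\sum_{i=1,2}
\Big[e_q^2\big(C_i^F{\cal F}_i^q+C_i^K{\cal K}_i^q\big)+e_q(e_u-e_d)\,\widetilde C_i\,{\cal K}_i^u\Big].
\label{main}
\end{align}
The correlators are evaluated at $(z_h/z,\beta,\mu)$ and at the observed $M_h$ and $\theta$. The coefficient functions are
\begin{align}
C_i^F&=\delta_{i1}\,\delta(\bar x)\delta(\bar z)+\frac{\alpha_s}{2\pi}\Big[C_F{\cal R}_i^{\rm I}+C_N{\cal R}_i^{\rm II}+\delta_{i1}{\cal V}\Big],\nonumber\\
C_i^K&=-\frac{\alpha_s}{2\pi}\,C_N\,{\cal R}_i^{\rm III},\qquad\qquad
\widetilde C_i=\frac{\alpha_s}{2\pi}\,\frac{W_i^{\rm IV}}{\bar x},
\label{coef}
\end{align}
with
\begin{align}
{\cal R}_i^X&=\frac{W_i^X(x,z,\beta)}{(\bar x)_+}+\delta(\bar x)\Big[W_i^X(1,z,\beta)\big(L+\ln z+\ln\bar z\big)-\omega_i^X(z,\beta)\Big],
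\label{Rdef}\\
{\cal V}&=C_F\,\delta(\bar z)\Big[(1+x^2)\Big(\frac{L-\ln x}{(\bar x)_+}+\Big(\frac{\ln\bar x}{\bar x}\Big)_+\Big)+\bar x\Big]
+\delta(\bar x)\delta(\bar z)\Big[L\Big(2C_F-C_N\frac{\ln\bar\beta}{\beta}\Big)+V(\beta)\Big].
\label{Vdef}
\end{align}
The functions $W_i^X$, $\omega_i^X$ and $V$ are given in Eqs.~(\ref{W}), (\ref{omega}) and (\ref{virt}), in the notation (\ref{notation}) and with $\eta=-1$. In ${\cal R}_1^{\rm I}$ the factors $1/\bar z$ and $\ln\bar z/\bar z$ are plus distributions. The same formulas with $g_1\to f_1$ and $\eta=+1$ give the chiral-even part of $F_{UU}^{\cos\phi_R}$. Equations (\ref{main})--(\ref{Vdef}) are the main result of this paper.

The scale dependence of the coefficients is compensated by that of $g_1$ and by
\begin{equation}
\mu^2\frac{d}{d\mu^2}\frac{\Dt(z_h)}{z_h}=\frac{\alpha_s}{2\pi}\int_{z_h}^1\frac{dz}z\int_0^1d\beta\sum_{i=1,2}\big[P_i^F{\cal F}_i+P_i^K{\cal K}_i\big]\Big(\frac{z_h}z,\beta\Big).
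\end{equation}
As for the single-hadron functions of Refs.~\cite{MaZhang,Gamberg}, this equation does not close on the integrated function. A model for $\Dt$ alone, such as that of Ref.~\cite{Luo}, is therefore not enough beyond LO. The dependence on $\beta$ is needed too, together with ${\cal F}_2$ and ${\cal K}_i$.

At LO the ratio $F_{LL}^{\cos\phi_R}/F_{UU}^{\cos\phi_R}$ is a ratio of valence distributions and does not depend on $z_h$ or $M_h$. At NLO the two structure functions have different coefficients. For ${\cal F}_1$, for example,
\begin{equation}
C_1^F\big|_{UU}-C_1^F\big|_{LL}=\frac{\alpha_s}{\pi}\,x\Big[C_F(1+z)+\frac{C_A}{2}\frac{\bar z}{\beta}\Big].
\end{equation}
The ratio thus acquires a calculable dependence on fragmentation, which is sensitive to the distribution in $\beta$.

The size of the correction can be read off near the partonic threshold $x,z\to1$. We take Mellin moments $N$ in $x$ and $M$ in $z$, at fixed $\beta$ and $\mu=Q$. For $N,M\to\infty$ all coefficients except $C_1^F$ vanish, and
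\begin{equation}
C_1^F\to1+\frac{\alpha_s}{2\pi}\Big\{C_F\Big[\ln^2\big(NMe^{2\gamma_E}\big)+\frac{\pi^2}3\Big]+V(\beta)\Big\}.
\end{equation}
The twist-2 coefficient $C_T$ in $F_T$ has the same limit with $V$ replaced by $-8C_F$ \cite{AEMP,dFSV}. The logarithms therefore cancel in the asymmetry:
\begin{equation}
\frac{C_1^F}{C_T}\to1+\frac{\alpha_s}{2\pi}K(\beta),\qquad
K(\beta)=\frac{10}3-\frac32\frac{\ln\beta}{\bar\beta}-\frac16\frac{\ln\bar\beta}{\beta}\Big(2-\frac12\ln\bar\beta\Big),
\end{equation}
for three colors. Since $-\ln\beta\ge\bar\beta$ and $-\ln\bar\beta\ge\beta$,
\begin{equation}
K(\beta)\ge\frac{10}3+\frac32+\frac13=\frac{31}6 .
\end{equation}

Suppose that the threshold terms dominate and that ${\cal F}_1$ has a fixed sign. Then the magnitude of the asymmetry increases by at least $31\alpha_s/(12\pi)$, which is about $25\%$ for the value $\alpha_s=0.3$ used in Ref.~\cite{Luo}. For the illustrative shape ${\cal F}_1\propto\beta\bar\beta$, the average of $K$ is $149/24$ and the increase is about $30\%$. These numbers apply only in the threshold limit. A prediction at COMPASS or EIC kinematics requires Eq.~(\ref{main}) and an input for the three-parton correlators, and we do not attempt it here.

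\section{Conclusion}
\label{V}

We have extended the $g_1\Dt$ contribution to the $\cos\phi_R$ double spin asymmetry of $\pi^+\pi^-$ production from LO to NLO in QCD, with full color dependence. The corresponding term of the unpolarized modulation follows from the same formulas. Two-parton fragmentation correlators drop out after the integration over the transverse momentum of the pair, and the symmetries of the pair leave only valence distributions. The soft poles cancel, the collinear poles factorize, and the finite coefficient functions are given in Eqs.~(\ref{main})--(\ref{Vdef}). They are independent of any fragmentation model and show which correlators a model or a fit has to supply. Near threshold the correction enhances the asymmetry by a constant free of soft-gluon logarithms. The possible chiral-odd term of order $\alpha_s$ and a numerical comparison with data remain open.

\end{document}
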